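\documentclass{amsart}

\usepackage{amssymb,tikz-cd}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\newtheorem{constr}[thm]{Construction}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bit}[1]{\textbf{\textit{#1}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\id}{\mathrm{id}}
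\newcommand{\gpd}{\mathrm{gpd}}
\newcommand{\rel}[1]{\mathbin{/\!\!/_{\!#1}}}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\coeq}{coeq}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\BAut}{BAut}
\DeclareMathOperator{\Tel}{Tel}
\DeclareMathOperator{\srep}{srep}

\begin{document}

\title{A Bousfield--Kan formula with only two coequalizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We remove the geometric realization from the Bousfield--Kan formula for colimits in $\infty$-categories. We prove: (i) that any colimit is obtained from the classical coequalizer of coproducts (with each relation repeated countably often) by taking the homotopy orbits of a discrete group and then a single pushout; (ii) that in a stable $\infty$-category, any colimit is the homotopy orbits of a group acting on a direct sum; (iii) that a formula of the same length as the first exists with colimits of any fixed shape in place of coequalizers, provided that the shape contains a span which does not extend to a commutative square; and (iv) that for finite shapes there is no shorter formula.
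\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\setcounter{section}{-1}

\section{Introduction}

\subsection{Outline}

In an ordinary category, a colimit is a coequalizer of two maps between coproducts. Its $\infty$-categorical counterpart is Mazel-Gee's \bit{Bousfield--Kan formula} \cite[Theorem 5.8]{MG}, named after \cite[Chapter XII]{BK}: for a diagram $F \colon \cD \to \cC$ in a cocomplete $\infty$-category,
\[ \colim_\cD F \simeq |\srep(F)_\bullet| , \qquad \srep(F)_n = \colim_{(d_0 \to \cdots \to d_n) \in \hom([n],\cD)} F(d_0) . \]
Here the coproducts have turned into colimits over spaces, and the coequalizer has turned into an infinite-dimensional colimit. We show that once colimits over spaces are allowed, the second change can be avoided. Two nested coequalizers always suffice, and one does not.

The formula has several variants. Shah gives one whose inner colimits are coproducts \cite[Corollary 12.3]{Shah}, Beckert--Groth prove it in derivators \cite{BG}, Sattler replaces $\Delta^{op}$ by an infinite-dimensional punctured cube \cite{Sattler}, and Arakawa--Carranza--Kapulkin give a version using cubical sets \cite{ACK}. All of these glue in cells of every dimension. Such a gluing can be broken up into pushouts, as in the proof of \cite[Proposition 4.4.2.6]{HTT}, but this nests $n$ pushouts for an $n$-dimensional diagram and infinitely many in general. We know of no earlier formula in which the depth of this nesting is bounded.

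\begin{itemize}

\item In Section \ref{sec swindle}, we show that certain stable automorphism groups are acyclic. The basic tool is the swindle of Mather and Wagoner.

\item In Section \ref{sec actions}, we use this to construct group actions on presheaves of spaces whose homotopy orbits are objectwise acyclic. This is the main step.

\item In Section \ref{sec formula}, we prove the \bit{two-coequalizer formula} (Theorem \ref{thm main}). Put
\[ U = \coprod_{d} F(d) , \qquad Y = \coeq \Big( \coprod_{d \to d'} \coprod_{\NN} F(d) \rightrightarrows U \Big) , \]
the coproducts being indexed by the objects and the morphisms of a skeleton of the homotopy category of $\cD$. Then a discrete group $G$, depending only on $\cD$, acts on $Y$ under $U$, and there is a pushout square
\[ \begin{tikzcd}
U \odot BG \arrow{r} \arrow{d} & Y_{hG} \arrow{d} \\
U \arrow{r} & \colim_\cD F .
\end{tikzcd} \]
We also give two complements.
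\begin{itemize}
\item If $\cC$ is stable then no coequalizer is needed: for another group $G'$,
\[ \colim_\cD F \simeq \Big( \bigoplus_d \bigoplus_\NN F(d) \Big)_{hG'} \]
(Theorem \ref{thm stable}).
\item If we apply the formula to $\srep(F)_\bullet$, then a single countable group serves for all $\cD$ (Corollary \ref{cor universal}).
\end{itemize}
These results can be read as versions of the Kan--Thurston theorem \cite{KT} for arbitrary colimits (see Example \ref{ex KT}).

\item In Section \ref{sec shapes}, we replace coequalizers by colimits over an arbitrary small $\infty$-category $\cJ$. Whenever $\cJ$ contains a span that does not extend to a commutative square, every colimit has the form
\[ \colim_\cJ \ \colim_{\text{space}} \ \colim_\cJ \ \colim_{\text{space}} \ F(d) . \]
For the remaining $\cJ$, there is no formula of any length (Theorem \ref{thm shapes}).

\item In Section \ref{sec optimal}, we show that this is \bit{optimal} for every finite $\cJ$. Any formula made of $\cJ$-colimits and colimits over spaces must contain these four steps in this order, even if it is only required to hold when $\cD$ is a finite poset (Theorem \ref{thm optimal}).

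\end{itemize}

\subsection{Conventions}

We work model-independently, and we cite \cite{HTT} by the prefix T. All colimits, including coequalizers, are meant in the $\infty$-categorical sense. We write $\cS$ for the $\infty$-category of spaces, $(-)^\gpd$ for groupoid completion, and $c \odot K$ for the tensor of an object $c$ with a space $K$. Throughout, $\cD$ is a small $\infty$-category, $\cP(\cD)$ is its $\infty$-category of presheaves of spaces, $h_d$ is the presheaf represented by $d$, and $\pt$ is the terminal presheaf. We identify a space with the corresponding constant presheaf.

Connected spaces are nonempty. A space is \textit{acyclic} if it has the integral homology of a point; this can be tested with field coefficients. A group $G$ is acyclic if $BG$ is, and a map of spaces is acyclic if its fibers are. Acyclic maps are homology isomorphisms, are surjective on fundamental groups, and are stable under composition and base change.

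We will use the following facts.
\begin{enumerate}
\item[(F1)] A functor $F \colon \cD \to \cC$ to a cocomplete $\infty$-category extends uniquely, and functorially in $F$, to a cocontinuous functor $\widehat{F} \colon \cP(\cD) \to \cC$ (Theorem T.5.1.5.6). Since $\pt \simeq \colim_{d} h_d$, we have $\widehat{F}(\pt) \simeq \colim_\cD F$.
\item[(F2)] For a space $K$, taking colimits gives an equivalence $\mathrm{Fun}(K,\cP(\cD)) \simeq \cP(\cD)_{/K}$, whose inverse takes fibers (descent, \S T.6.1.3). Filtered colimits in $\cP(\cD)$ commute with pullbacks.
\item[(F3)] For $X \in \cP(\cD)$ there is an equivalence $\cP(\cD)_{/X} \simeq \cP(\cD_{/X})$ (Corollary T.5.1.6.12). Under it, the value of $Z \to X$ at $(d, x \in X(d))$ is the fiber of $Z(d) \to X(d)$ over $x$. The forgetful functor to $\cP(\cD)$ preserves colimits and representables.
\item[(F4)] Every connected space $B$ receives an acyclic map $BG \to B$ with $G$ a discrete group \cite{KT}.
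\end{enumerate}

\section{Stable automorphism groups}\label{sec swindle}

In this section we prove two vanishing results for the homology of automorphism groups. In \S\ref{subsec flasque} we stabilize an object by copies of itself, and in \S\ref{subsec change} we stabilize it by copies of a different object. We fix a locally small cocomplete $\infty$-category $\cA$.

\subsection{Flasque objects}\label{subsec flasque}

\begin{defn}
An object $Z \in \cA$ is \bit{flasque} if it is equivalent to the countable coproduct $Z^{\sqcup \NN}$.
\end{defn}

\begin{rem}\label{rem absorb}
Any object of the form $Z^{\sqcup \NN}$ is flasque, and left adjoints preserve flasque objects. A flasque object absorbs its summands: if $Z \simeq L \sqcup Z'$ is flasque, then
\[ L \sqcup Z \simeq L \sqcup L^{\sqcup \NN} \sqcup (Z')^{\sqcup \NN} \simeq Z . \]
In particular, $Z \sqcup Z \simeq Z$.
\end{rem}

\begin{notn}
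We write $\BAut(Z)$ for the component of $Z$ in the maximal subgroupoid $\cA^\simeq$. If $Z \sqcup T \simeq Z$, then the functor $- \sqcup T$ restricts to a self-map $\sigma_T$ of $\BAut(Z)$, and we write
\[ \Tel(Z;T) = \colim \big( \BAut(Z) \xrightarrow{\sigma_T} \BAut(Z) \xrightarrow{\sigma_T} \cdots \big) . \]
\end{notn}

The following argument is due to Mather \cite{Mather} and Wagoner \cite{Wagoner}; see also \cite{BDH}.

\begin{lem}\label{lem swindle}
If $Z$ is flasque, then $\sigma_Z$ induces zero on the reduced homology of $\BAut(Z)$ with coefficients in any field. In particular, $\Tel(Z;Z)$ is acyclic.
\end{lem}

\begin{proof}
Put $B = \BAut(Z)$. The coproduct defines a map $\mu \colon B \times B \to B$, which gives $H_*(B)$ an associative and graded-commutative product. The class $z \in H_0(B)$ of a point satisfies $z^2 = z$, and $\sigma_Z$ induces multiplication by $z$. The functor $(-)^{\sqcup \NN}$ defines a map $\tau \colon B \to B$, and a bijection $\NN \cong \{*\} \sqcup \NN$ gives a homotopy $\tau \simeq \mu \circ (\id,\tau)$.

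We show that $z \xi = 0$ for $\xi \in H_n(B)$, by induction on $n > 0$. The diagonal takes $\xi$ to a sum $\xi \otimes z + z \otimes \xi + \sum_i \xi'_i \otimes \xi''_i$ with $0 < \deg \xi'_i < n$. Therefore
\[ \tau_* \xi = \xi z + z \, \tau_* \xi + \sum_i \xi'_i \, \tau_* \xi''_i . \]
Multiply by $z$. The last sum vanishes by the inductive hypothesis, leaving $z \, \tau_* \xi = z \xi + z \, \tau_* \xi$.
\end{proof}

\subsection{Changing the stabilizing object}\label{subsec change}

We will need to stabilize $Z$ by an object $T$ which only looks like $Z$ once a copy of $Z$ is already present. The next lemma does this by applying the swindle fiberwise. It is in the spirit of Quillen's comparison of the stable homology of block triangular and block diagonal matrices \cite{Quillen}.

\begin{lem}\label{lem change}
Let $Z$ and $T$ be flasque. Suppose that $Z \sqcup T \simeq Z \sqcup Z$ in $\cA_{Z/}$, where both structure maps are the inclusion of the first summand. Then $\Tel(Z;T)$ is acyclic.
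\end{lem}

\begin{proof}
Note that $Z \sqcup T \simeq Z$, so the telescope is defined. Put $B = \BAut(Z)$, and let $E$ be the component of the arrow $Z \to Z \sqcup T$ in $\mathrm{Fun}([1],\cA)^\simeq$. There are source and target maps $s,t \colon E \to B$. Since $T \sqcup T \simeq T$, there is also a self-map
\[ \widetilde{\sigma} \colon E \to E , \qquad (Z' \to Z'') \mapsto (Z' \to Z'' \sqcup T) , \]
and it satisfies $s \widetilde{\sigma} \simeq s$ and $t \widetilde{\sigma} \simeq \sigma_T t$. Writing $E_\infty$ for the telescope of $\widetilde{\sigma}$, we obtain maps
\[ B \xleftarrow{s_\infty} E_\infty \xrightarrow{t_\infty} \Tel(Z;T) . \]

We claim that $s_\infty$ is acyclic. The fiber of $s$ over $Z$ is the union of the components of $(\cA_{Z/})^\simeq$ containing the composites $Z \xrightarrow{g} Z \to Z \sqcup T$, for $g$ an automorphism of $Z$. The map $g \sqcup \id_T$ identifies the inclusion $Z \to Z \sqcup T$ with such a composite. So the fiber is just $\BAut(Z \sqcup T)$, formed in $\cA_{Z/}$. On it, $\widetilde{\sigma}$ acts by taking the coproduct in $\cA_{Z/}$ with $Z \sqcup T$. This object is flasque, being the image of $T$ under a left adjoint. The claim now follows from Lemma \ref{lem swindle}, applied to $\cA_{Z/}$.

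Consider the two sections of $s$ given by
\[ i_T(Z') = (Z' \to Z' \sqcup T) , \qquad i_Z(Z') = (Z' \to Z' \sqcup Z) . \]
The second one lands in $E$ by our hypothesis. They satisfy $t i_T \simeq \sigma_T$ and $t i_Z \simeq \sigma_Z$. Let $j_n \colon E \to E_\infty$ and $k_n \colon B \to \Tel(Z;T)$ be the maps from the $n$th stages of the telescopes. The maps $j_{n+1} i_T$ and $j_{n+1} i_Z$ are both sections of the homology isomorphism $s_\infty$, so they agree on homology. Composing with $t_\infty$, we find that
\[ (k_n)_* = (k_{n+1} \sigma_T)_* = (k_{n+1} \sigma_Z)_* . \]
By Lemma \ref{lem swindle}, the right side vanishes on reduced homology with field coefficients. As this holds for all $n$, the telescope is acyclic.
\end{proof}

\section{Group actions on presheaves}\label{sec actions}

In this section we show that a sufficiently redundant presheaf of connected spaces has so many automorphisms that its homotopy orbits are objectwise acyclic. The idea is that the orbit space at $d \in \cD$ is itself the classifying space of an automorphism group, namely that of the presheaf together with a marked point. Lemma \ref{lem change} will show that the marked point is stably invisible to homology. For finite graphs and $\cD$ a point, analogous statements are known from the stable homology of automorphism groups of free groups \cite{HV,DV}; we do not use them.

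We set up terminology in \S\ref{subsec admissible} and construct the action in \S\ref{subsec action}.

\subsection{Admissible maps}\label{subsec admissible}

\begin{notn}
Let $U$ be an object of a cocomplete $\infty$-category $\cC$, and let a group $G$ act on an object $Y \in \cC_{U/}$. We write $Y_{hG}$ for the colimit of $BG \to \cC_{U/} \to \cC$. We write $Y \rel{U} G$ for the colimit of $BG \to \cC_{U/}$, and call it the \bit{relative orbits}. The two are related by the pushout
\[ Y \rel{U} G \simeq Y_{hG} \sqcup_{U \odot BG} U . \]
\end{notn}

\begin{notn}
Given $U \in \cP(\cD)$ and a point $y \in U(d)$, viewed as a map $h_d \to U$, we put
\[ L_y = U \sqcup_{h_d} (S^1 \times h_d) \simeq U \sqcup_{h_d \sqcup h_d} h_d \ \in \cP(\cD)_{U/} . \]
Thus a map $L_y \to Y$ under $U$ is the same as a loop in $Y(d)$ based at the image of $y$.
\end{notn}

\begin{defn}\label{defn admissible}
A map $U \to Y$ in $\cP(\cD)$ is \bit{admissible} if
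\begin{enumerate}
\item the space $Y(d)$ is connected for every $d \in \cD$,
\item the object $Y$ is flasque in $\cP(\cD)_{U/}$, and
\item for every $d \in \cD$ there is a point $y \in U(d)$ such that $L_y$ is a coproduct summand of $Y$ in $\cP(\cD)_{U/}$.
\end{enumerate}
\end{defn}

\subsection{The stable action}\label{subsec action}

We now fix an admissible map $U \to Y$. We write $\cB = \cP(\cD)_{U/}$, and we form coproducts of copies of $Y$ in $\cB$.

\begin{constr}\label{constr action}
Let $B = \BAut(Y) \subset \cB^\simeq$, and let $W \in \cP(\cD)$ be the colimit of $B \to \cB \to \cP(\cD)$. By (F2), the functor $B \to \cB$ corresponds to the factorization
\[ B \times U \to W \to B \]
of the projection. The natural inclusion $Y' \to Y' \sqcup_U Y$ induces a self-map of this diagram, with components $\sigma_Y \times \id_U$, a map $\sigma \colon W \to W$, and $\sigma_Y$. Passing to telescopes gives a factorization
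\[ B_\infty \times U \to W_\infty \to B_\infty , \qquad B_\infty = \Tel(Y;Y) , \]
of the projection. By (F2) again, this corresponds to a functor $B_\infty \to \cB$ whose colimit in $\cP(\cD)$ is $W_\infty$.

Since filtered colimits commute with pullbacks, the restriction of this functor to any stage $B$ of the telescope is
\[ Y' \mapsto \colim_n \big( Y' \sqcup_U Y^{\sqcup n} \big) \simeq Y' \sqcup_U Y^{\sqcup \NN} . \]
We base $B_\infty$ at the image of $Y$ from stage $0$, which is also the image of $Y^{\sqcup (n+1)}$ from stage $n$. The value of the functor there is $Y_\infty = \colim_n Y^{\sqcup n}$, and this is equivalent to $Y$.
\end{constr}

\begin{lem}\label{lem acyclic}
The space $B_\infty$ is acyclic, and so is the space $W_\infty(d)$ for every $d \in \cD$.
\end{lem}

\begin{proof}
The first claim is Lemma \ref{lem swindle}. For the second, let $\cA = \cP(\cD)_{U \sqcup h_d/}$. Its objects are pairs $(Y',x)$ with $Y' \in \cB$ and $x \in Y'(d)$; more precisely, the forgetful functor $\cA \to \cB$ is the left fibration classified by evaluation at $d$. Hence $W(d) \simeq B \times_\cB \cA$ is a union of components of $\cA^\simeq$. It is connected, because $B$ and $Y(d)$ are. So if $y \in U(d)$ is as in Definition \ref{defn admissible}(3), then
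\[ W(d) \simeq \BAut(Z) , \qquad Z = (Y,y) \in \cA . \]

Let $T = Y \sqcup h_d \in \cA$. This is the image of $Y$ under the left adjoint $\cB \to \cA$, so it is flasque. Coproduct with it in $\cA$ is given by
\[ (Y',x) \sqcup T \simeq (Y' \sqcup_U Y , x) . \]
Thus $\sigma$ acts on $W(d)$ as $\sigma_T$, and $W_\infty(d) \simeq \Tel(Z;T)$. It remains to check the other two hypotheses of Lemma \ref{lem change}.

Let $P = (U,y) \in \cA$. Then $\cA_{P/} \simeq \cB$, so there is an adjunction
\[ \Phi : \cA \rightleftarrows \cB : \Psi , \qquad \Phi(Z') = Z' \sqcup_{U \sqcup h_d} U , \qquad \Psi(Y') = (Y',y) , \]
with $\Psi \Phi \simeq P \sqcup -$. We have $\Phi(T) \simeq Y$, and so $Z \simeq P \sqcup T$. The map $U \sqcup h_d \to U$ is a cobase change of the fold map $h_d \sqcup h_d \to h_d$, and so $\Phi(P) \simeq L_y$. By Remark \ref{rem absorb}, it follows that
\[ \Phi(Z) \simeq L_y \sqcup_U Y \simeq Y \simeq \Phi(T) . \]
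In other words, $P \sqcup Z \simeq P \sqcup T$ under $P$. Cobase change along $P \to Z$ gives $Z \sqcup Z \simeq Z \sqcup T$ under $Z$. Finally, $P$ is a summand of the flasque object $Z^{\sqcup \NN}$, whence
\[ Z^{\sqcup \NN} \simeq P \sqcup Z^{\sqcup \NN} \simeq \Psi \big( \Phi(Z)^{\sqcup \NN} \big) \simeq \Psi(Y^{\sqcup \NN}) \simeq \Psi(Y) = Z . \]
So $Z$ is flasque.
\end{proof}

We can now prove the main result of this section.

\begin{prop}\label{prop action}
If $U \to Y$ is admissible, then there is an acyclic discrete group $G$ and an action of $G$ on $Y$ under $U$ such that
\begin{enumerate}
\item the space $Y(d)_{hG}$ is acyclic for every $d \in \cD$, and
\item the presheaf $Y \rel{U} G$ is terminal.
\end{enumerate}
\end{prop}

\begin{proof}
By (F4), choose a based acyclic map $BG \to B_\infty$ with $G$ discrete. Restricting the functor of Construction \ref{constr action}, we get an action of $G$ on $Y_\infty \simeq Y$ under $U$. The map $Y_\infty(d)_{hG} \to W_\infty(d)$ is a base change of $BG \to B_\infty$, so it is acyclic. By Lemma \ref{lem acyclic}, the group $G$ is acyclic and (1) holds.

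For (2), fix $d$ and let $y \in U(d)$ be as in Definition \ref{defn admissible}(3). We must show that
\[ Q = Y_\infty(d)_{hG} \sqcup_{BG \times U(d)} U(d) \]
is contractible. The projection $BG \times U(d) \to U(d)$ is a homology isomorphism with connected fibers. Both properties are stable under cobase change, so $Y_\infty(d)_{hG} \to Q$ has them too. Thus $Q$ is acyclic, and
\[ \pi_1(Y_\infty(d),y) \rtimes G \cong \pi_1(Y_\infty(d)_{hG},y) \to \pi_1(Q,y) \]
is surjective. This homomorphism kills $G$, since $BG \times \{y\}$ is collapsed in $Q$. Therefore its restriction
\[ \rho \colon \pi_1(Y_\infty(d),y) \to \pi_1(Q,y) \]
is surjective and $G$-invariant.

Let $\gamma \in \pi_1(Y_\infty(d),y)$, and represent it by a loop in $Y^{\sqcup n}(d)$ for some $n$. Write
\[ Y^{\sqcup(n+1)} \simeq Y^{\sqcup n} \sqcup_U L_y \sqcup_U Y' , \]
and let $e$ be the tautological loop in $L_y(d)$. Consider the endomorphism of $Y^{\sqcup(n+1)}$ under $U$ which fixes the two outer summands and sends $e$ to $e\gamma$. It is an automorphism, with inverse given by $e \mapsto e \gamma^{-1}$. It therefore defines a based loop in stage $n$ of the telescope $B_\infty$. As $G \to \pi_1(B_\infty)$ is surjective, some element of $G$ takes $e$ to $e \gamma$. Hence $\rho(e) = \rho(e\gamma)$, and $\rho(\gamma) = 1$. So $Q$ is simply connected and acyclic, and thus contractible.
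\end{proof}

\section{The two-coequalizer formula}\label{sec formula}

We now apply Proposition \ref{prop action} to the classical coequalizer. We prove the formula in \S\ref{subsec formula}, simplify it for stable $\infty$-categories in \S\ref{subsec stable}, give examples in \S\ref{subsec examples}, and make the group independent of $\cD$ in \S\ref{subsec universal}.

\subsection{The formula}\label{subsec formula}

\begin{notn}\label{notn UY}
Let $O$ be a set containing one object from each equivalence class in $\cD$. Let $M$ be a set containing one morphism from each homotopy class of morphisms between objects of $O$, chosen to include the identities. For a functor $F \colon \cD \to \cC$ to a cocomplete $\infty$-category, put
\[ U(F) = \coprod_{d \in O} F(d) , \qquad R(F) = \coprod_{(\varphi \colon d \to d') \in M} \ \coprod_{\NN} F(d) . \]
Let $s,t \colon R(F) \to U(F)$ be given on the summands indexed by $\varphi$ by $\id_{F(d)}$ and by $F(\varphi)$, respectively. We put
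\[ Y(F) = \coeq \big( s,t \colon R(F) \rightrightarrows U(F) \big) \ \in \cC_{U(F)/} . \]
\end{notn}

The following is the main theorem of this paper.

\begin{thm}\label{thm main}
For every small $\infty$-category $\cD$ there is an acyclic discrete group $G$ with the following property. For any functor $F \colon \cD \to \cC$ to a cocomplete $\infty$-category, $G$ acts on $Y(F)$ under $U(F)$, and there is a pushout square
\[ \begin{tikzcd}
U(F) \odot BG \arrow{r} \arrow{d} & Y(F)_{hG} \arrow{d} \\
U(F) \arrow{r} & \colim_\cD F .
\end{tikzcd} \]
The action and the square are natural in $F$, and are preserved by cocontinuous functors.
\end{thm}

\begin{proof}
By (F1), it suffices to treat the Yoneda embedding $h \colon \cD \to \cP(\cD)$, whose colimit is $\pt$. By Proposition \ref{prop action}, we only need to check that $U(h) \to Y(h)$ is admissible.

For $c \in O$, the set $\pi_0(Y(h)(c))$ is the quotient of $\coprod_{d \in O} \pi_0 \hom_\cD(c,d)$ by the relations $f \sim \varphi f$. Every element is related to $\id_c$, so $Y(h)(c)$ is connected.

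As an object under $U(h)$, the presheaf $Y(h)$ is a coproduct consisting of countably many copies of a cell $U(h) \sqcup_{h_d \sqcup h_d} h_d$ for each $\varphi \colon d \to d'$ in $M$. So it is flasque. The cell belonging to $\id_d$ is $L_y$, where $y \colon h_d \to U(h)$ is the inclusion of the summand indexed by $d$.
\end{proof}

\begin{rem}
The pushout can also be written as a coequalizer
\[ U(F) \odot BG \rightrightarrows Y(F)_{hG} \sqcup U(F) \to \colim_\cD F , \]
which accounts for the name. Up to equivalence, the object $Y(F)$ depends only on the functor that $F$ induces on homotopy categories. All of the higher coherences of $F$ enter through the action of $G$.
\end{rem}

\begin{rem}\label{rem explicit}
When $\cD$ is an ordinary category, the group is explicit. In this case each space $Y(h)(d)$ is a graph. The space of endomorphisms of $Y(h)$ under $U(h)$ is a product of path spaces in these graphs, so it is discrete. Hence $B_\infty$ is already a $1$-type, there is no need for (F4), and we may take
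\[ G = \colim_n \Aut_{U(h)/} \big( Y(h)^{\sqcup n} \big) . \]
An element of this group replaces each generating edge by an edge path with the same endpoints.
\end{rem}

\subsection{The stable case}\label{subsec stable}

In a stable $\infty$-category, both coequalizers can be dropped.

\begin{thm}\label{thm stable}
For every small $\infty$-category $\cD$ there is an acyclic discrete group $G'$ with the following property. For any functor $F \colon \cD \to \cC$ to a cocomplete stable $\infty$-category, $G'$ acts naturally on $\bigoplus_{d \in O} \bigoplus_\NN F(d)$, and there is a natural equivalence
\[ \colim_\cD F \simeq \Big( \bigoplus_{d \in O} \bigoplus_\NN F(d) \Big)_{hG'} . \]
\end{thm}

\begin{proof}
Consider the pointed presheaves $X = \Sigma(\pt_+) \simeq S^1$ and
\[ Y = \bigvee_{d \in O} \bigvee_\NN \Big( \Sigma((h_d)_+) \vee \Sigma((h_d)_+) \Big) . \]
Define a pointed map $Y \to X$ to be induced by $h_d \to \pt$ on the first member of each pair of summands, and to be constant on the second. By (F3), we can regard $\pt \to Y$ as a map in $\cP(\cD)_{/X} \simeq \cP(\cD_{/X})$.

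This map is admissible. Indeed, $Y(d)$ is connected and $\pi_1(Y(d)) \to \pi_1(S^1)$ is surjective, so the fiber of $Y(d) \to X(d)$ is connected. The object $Y$ is flasque by construction. Every object of $\cD_{/X}$ is equivalent to a composite $h_d \to \pt \to X$ with $d \in O$. For the evident point $y \colon h_d \to \pt$ over $X$, the object $L_y$ is the second member of any of the corresponding pairs of summands.

Apply Proposition \ref{prop action} and then forget the maps to $X$. We obtain an action of an acyclic discrete group $G'$ on the pointed presheaf $Y$, whose colimit in $\cP(\cD)_{\pt/}$ is $X$.

The functor $\cP(\cD)_{\pt/} \to \cC$ taking $Z$ to the cofiber of $\widehat{F}(\pt) \to \widehat{F}(Z)$ is cocontinuous, and it takes $Z_+$ to $\widehat{F}(Z)$. Applying it and choosing a bijection $\NN \sqcup \NN \cong \NN$, we get
\[ \Sigma \colim_\cD F \simeq \Big( \Sigma \bigoplus_{d \in O} \bigoplus_\NN F(d) \Big)_{hG'} . \]
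The claim follows since $\Sigma$ is an autoequivalence of $\cC$.
\end{proof}

\subsection{Examples}\label{subsec examples}

\begin{ex}\label{ex KT}
Let $\cD$ be a connected ordinary category, and let $F \colon \cD \to \cS$ be constant at a point. Then $Y(F)$ is a connected graph, so $Y(F)_{hG}$ is aspherical. The map $Y(F)_{hG} \to \cD^\gpd$ is the colimit over $d \in \cD^{op}$ of the acyclic maps $Y(h)(d)_{hG} \to \pt$. It is therefore an isomorphism on homology with all local coefficients. Every connected space has the form $\cD^\gpd$, so this recovers the Kan--Thurston theorem. By Remark \ref{rem explicit}, the argument is not circular.
\end{ex}

\begin{ex}
Let $F$ be a diagram of abelian groups indexed by an ordinary category $\cD$. Theorem \ref{thm stable}, applied in the derived $\infty$-category of abelian groups, identifies the derived functors of the colimit with group homology:
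\[ (L_n \colim_\cD)(F) \cong H_n \Big( G' ; \bigoplus_{d \in O} \bigoplus_\NN F(d) \Big) . \]
\end{ex}

\subsection{Functoriality and a universal group}\label{subsec universal}

The group in Theorem \ref{thm main} depends on $\cD$. We can remove this dependence by passing first to the simplicial replacement.

\begin{cor}\label{cor universal}
For $\cD = \Delta^{op}$, Theorem \ref{thm main} holds with a countable acyclic group $G_\Delta$. Consequently, for any small diagram $F$ in any cocomplete $\infty$-category,
\[ \colim F \simeq Y(\srep(F)_\bullet) \rel{U(\srep(F)_\bullet)} G_\Delta . \]
\end{cor}

\begin{proof}
Let $G$ be the group provided by Theorem \ref{thm main} for $\Delta^{op}$, and let $h$ be the Yoneda embedding of $\Delta^{op}$. For a subgroup $H \subset G$, put $Q_H = Y(h) \rel{U(h)} H$. The spaces $BH$ and $Q_H([n])$ are connected, and their formation commutes with directed unions of subgroups. For $H = G$, the first is acyclic and the others are contractible. For countable $H$, they all have the homotopy types of countable CW complexes, since the graphs $Y(h)([n])$ are countable.

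It follows that every countable $H$ is contained in a countable $H'$ such that
\begin{itemize}
\item the map $BH \to BH'$ is zero on reduced homology, and
\item every map $Q_H([n]) \to Q_{H'}([n])$ is trivial on reduced homology and on $\pi_1$.
\end{itemize}
Iterate this starting from the trivial subgroup, and let $G_\Delta$ be the union of the resulting sequence. Then $G_\Delta$ is acyclic and $Q_{G_\Delta}$ is terminal, which proves the first claim. The second follows from the equivalence $\colim F \simeq |\srep(F)_\bullet|$ of \cite[Theorem 5.8]{MG}.
\end{proof}

\begin{rem}
This formula is natural in the simplicial object. So it inherits the functoriality of the simplicial replacement in the indexing $\infty$-category \cite[\S 5.3]{MG}.
\end{rem}

\begin{rem}
The group $G_\Delta$ necessarily has infinite cohomological dimension. With coefficients in any presheaf of abelian groups, the cohomology of $U(h)$ vanishes above degree $0$ and that of $Y(h)$ vanishes above degree $1$. If $G_\Delta$ had cohomological dimension $n < \infty$, then the cohomology of $\pt$ would vanish above degree $n+1$. But for $\cD = \Delta^{op}$ this is the cohomology of an arbitrary cosimplicial abelian group.
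\end{rem}

\section{Colimit formulas of other shapes}\label{sec shapes}

In this section we show that two steps suffice for every shape that admits a formula at all. We make the notion of a formula precise in \S\ref{subsec words}, build a substitute for pushouts in \S\ref{subsec approx}, and prove the result in \S\ref{subsec two steps}. We fix a small $\infty$-category $\cJ$.

\subsection{Formulas as words}\label{subsec words}

Following Rezk \cite{Rezk}, we study iterated colimits by working with the universal example.

\begin{defn}
For a full subcategory $\cW \subset \cP(\cD)$, we write
\begin{itemize}
\item $\sJ \cW \subset \cP(\cD)$ for the full subcategory on the colimits of diagrams $\cJ \to \cW$, and
\item $\sS \cW \subset \cP(\cD)$ for the full subcategory on the colimits of diagrams $K \to \cW$ with $K$ a small space.
\end{itemize}
Applying a word $w$ in the letters $\sJ$ and $\sS$ to the representable presheaves, we obtain a full subcategory $w(\cD) \subset \cP(\cD)$. We call $w$ a \bit{colimit formula} if $\pt \in w(\cD)$ for every small $\cD$.
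\end{defn}

By (F1), a colimit formula $w$ expresses the colimit of any diagram $F$ in a cocomplete $\infty$-category as an iterated colimit of values of $F$, nested according to $w$ and natural in $F$. For $\cJ = \Delta^{op}$, the Bousfield--Kan formula shows that $\sJ\sS$ is a colimit formula. For $\cJ$ the walking span
\[ \Lambda = ( 1 \leftarrow 0 \to 2 ) , \]
Theorem \ref{thm main} shows that $\sJ\sS\sJ\sS$ is a colimit formula.

\subsection{Approximate pushouts}\label{subsec approx}

In this subsection, we assume that $\cJ$ contains a span $b_1 \xleftarrow{u_1} a \xrightarrow{u_2} b_2$ which does not extend to a commutative square.

\begin{notn}
Let $\cE = \cJ_{a/}$, and for $i = 1,2$ let $\cE_i \subset \cE$ be the full subcategory on the objects that receive a map from $u_i$. By assumption, $\cE_1$ and $\cE_2$ are disjoint. Put $K_i = \cE_i^\gpd$, a nonempty space, and put $K = K_1 \sqcup K_2$. The \bit{approximate pushout} of a span $Z = (Z_1 \leftarrow Z_0 \to Z_2)$ in $\cP(\cD)$ is
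\[ \Pi(Z) = \big( (K_1 \times Z_1) \sqcup (K_2 \times Z_2) \big) \sqcup_{K \times Z_0} Z_0 . \]
\end{notn}

This is the pushout of $Z$ if $K_1$ and $K_2$ are contractible. In general we know nothing about these spaces except that they are nonempty, but that will be enough.

\begin{lem}\label{lem approx}
If $Z_0$, $Z_1$, and $Z_2$ lie in $\sS\cW$, then $\Pi(Z)$ lies in $\sJ\sS\cW$.
\end{lem}

\begin{proof}
Any object receiving a map from an object of $\cE_i$ lies in $\cE_i$. So there is a functor $p \colon \cE \to \Lambda$ which takes $\cE_i$ to $i$ and all other objects to $0$. Let $\omega = \colim_{e \in \cE} h_{p(e)} \in \cP(\Lambda)$. Its values are $\omega(0) \simeq \cE^\gpd \simeq \pt$ and $\omega(i) \simeq K_i$ for $i = 1,2$. The approximate pushout of $h_1 \leftarrow h_0 \to h_2$ has the same values. These values determine the presheaf, because the one at $0$ is contractible. Applying $\widehat{Z}$, we find that
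\[ \Pi(Z) \simeq \widehat{Z}(\omega) \simeq \colim_\cE (Z \circ p) . \]

This is also the colimit over $\cJ$ of the left Kan extension of $Z \circ p$ along the left fibration $\cE \to \cJ$. By Proposition T.4.3.3.10, the value of that extension at $j$ is the colimit of $Z \circ p$ over the fiber $\hom_\cJ(a,j)$. The functor $p$ is constant on each component of this space, so that value is a coproduct of objects of the form $(\text{space}) \times Z_i$. Any such coproduct lies in $\sS\cW$.
\end{proof}

The first of our two uses of $\cJ$-colimits goes into the following result.

\begin{lem}\label{lem cover}
For every $X \in \cP(\cD)$ there is a map $W \to X$ with $W \in \sS\sJ\sS(\cD)$ such that $W(d) \to X(d)$ is acyclic for all $d \in \cD$.
\end{lem}

\begin{proof}
By (F3), we may replace $\cD$ by $\cD_{/X}$ and assume that $X = \pt$. In terms of Notation \ref{notn UY}, let
\[ U = K \times U(h) , \qquad Y = \Pi \big( U(h) \xleftarrow{s} R(h) \xrightarrow{t} U(h) \big) . \]
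Then $Y \in \sJ\sS(\cD)$ by Lemma \ref{lem approx}. We will show that $U \to Y$ is admissible. By Proposition \ref{prop action}(1), we can then take $W = Y_{hG}$.

The set $\pi_0(Y(c))$ is the quotient of $\pi_0(K) \times \pi_0(U(h)(c))$ which, for each $r \in \pi_0(R(h)(c))$, identifies all of the pairs $(k_1,s(r))$ and $(k_2,t(r))$ with $k_i \in \pi_0(K_i)$. The summands of $R(h)$ indexed by identity morphisms identify any two pairs with the same second coordinate. So $\pi_0(Y(c)) \cong \pi_0(Y(h)(c))$, which is a point by the proof of Theorem \ref{thm main}.

As an object under $U$, the presheaf $Y$ is a coproduct consisting of countably many copies of a cell $U \sqcup_{K \times h_d} h_d$ for each $\varphi \colon d \to d'$ in $M$. So it is flasque.

Finally, let $C$ be the cell belonging to $\id_d$, and let $v \colon h_d \to C$ be its cone point. The attaching map $K \times h_d \to U \to C$ factors through $v$. Hence
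\[ C \sqcup_U C \simeq C \sqcup_{h_d} (\Sigma K \times h_d) , \]
where $\Sigma K$ is the unreduced suspension, attached along $v$. Since $K_1$ and $K_2$ are nonempty, $\Sigma K \simeq \Sigma K_1 \vee \Sigma K_2 \vee S^1$. Moreover, for any $k \in K$ the map $v$ is homotopic to the image of the point $y = (k,\id_d) \in U(d)$. Thus $L_y$ is a summand of $C \sqcup_U C$ under $U$, and hence of $Y$.
\end{proof}

\subsection{The formula of shape $\cJ$}\label{subsec two steps}

We can now prove the main result of this section.

\begin{thm}\label{thm shapes}
The following conditions on a small $\infty$-category $\cJ$ are equivalent.
\begin{enumerate}
\item Some span in $\cJ$ does not extend to a commutative square.
\item The word $\sJ\sS\sJ\sS$ is a colimit formula.
\item Some word in $\sJ$ and $\sS$ is a colimit formula.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (1). Applying Lemma \ref{lem cover} twice, choose objectwise acyclic maps $W \to \pt$ and $(q_1,q_2) \colon A \to W \times W$ with $W,A \in \sS\sJ\sS(\cD)$. By Lemma \ref{lem approx}, the presheaf
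\[ Q = \Pi \big( W \xleftarrow{q_1} A \xrightarrow{q_2} W \big) \]
lies in $\sJ\sS\sJ\sS(\cD)$. To prove (2), we show that $Q$ is terminal. We evaluate at an object of $\cD$, which we omit from the notation.

The maps $q_1$ and $q_2$ are acyclic, so $A$ is acyclic and the map
\[ K \times A \to (K_1 \times W) \sqcup (K_2 \times W) \]
is a homology isomorphism with connected fibers. The same is then true of its cobase change $A \to Q$. So $Q$ is acyclic and $\pi_1(A) \to \pi_1(Q)$ is surjective. Since $K_i$ is nonempty, the map $A \to Q$ factors through $q_i$ up to homotopy, and so it kills the kernel of $\pi_1(q_i)$. These two kernels generate $\pi_1(A)$, because $\pi_1(A) \to \pi_1(W) \times \pi_1(W)$ is surjective. Thus $Q$ is simply connected, and hence contractible.

Clearly (2) implies (3). Suppose now that (1) fails. Call $Z \in \cP(\Lambda)$ \textit{separated} if the images of $Z(1)$ and $Z(2)$ in $\pi_0(Z(0))$ are disjoint. Representable presheaves are separated, and $\pt$ is not. Since all spans in $\cJ$ extend to commutative squares, two elements of a $\cJ$-diagram of sets agree in its colimit only if they have a common image in some term of the diagram. As $\pi_0$ preserves colimits, it follows that separated presheaves are closed under $\cJ$-colimits. The same argument applies to any space in place of $\cJ$. Therefore $\pt \notin w(\Lambda)$ for every word $w$, and (3) fails.
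\end{proof}

\begin{ex}
Condition (1) holds for the walking parallel pair. So $\sJ\sS\sJ\sS$ is a colimit formula when both letters $\sJ$ stand for coequalizers. It also holds for the walking reflexive pair, and for the free monoid on two generators.
\end{ex}

\section{Optimality}\label{sec optimal}

In this section we show that for finite $\cJ$, none of the four steps in Theorem \ref{thm shapes} can be omitted, however often the other steps are repeated. Here $\cJ$ is \textit{finite} if it is presented by a finite simplicial set, as are the shapes of coequalizers and pushouts. The obstruction is the cup-length bound of Lusternik--Schnirelmann theory, which we recall in \S\ref{subsec cup} and apply in \S\ref{subsec lower}.

\subsection{Cup products}\label{subsec cup}

\begin{notn}
For $Z \in \cP(\cD)$ and a presheaf of rational vector spaces $V$ on $\cD$, we write $H^p(Z;V) = \pi_0 \hom(Z,K(V,p))$. The maps $K(V,p) \wedge K(V',q) \to K(V \otimes V',p+q)$ define cup products.

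Suppose we are given classes $x_i \in H^1(\pt;V_i)$ for $1 \leq i \leq r$. We say that $Z$ has \bit{height} at most $\ell$ if every product of $\ell$ of these classes pulls back to zero along $Z \to \pt$.
\end{notn}

\begin{lem}\label{lem height}
Suppose that $\cJ$ is presented by a simplicial set with at most $n$ nondegenerate simplices. Then a $\cJ$-colimit of presheaves of height at most $\ell$ has height at most $n \ell$.
\end{lem}

\begin{proof}
First consider a pushout $Z = Z_1 \sqcup_{Z_0} Z_2$, and classes $\alpha_1$ and $\alpha_2$ on $Z$ such that $\alpha_i$ vanishes on $Z_i$. Their product factors through the reduced diagonal $Z \to (Z/Z_1) \wedge (Z/Z_2)$. This map is null, because the diagonal of $Z$ factors through
\[ (Z_1 \times Z) \sqcup_{Z_1 \times Z_2} (Z \times Z_2) . \]
So the height of $Z$ is at most the sum of the heights of $Z_1$ and $Z_2$, whatever $Z_0$ may be.

Now build the simplicial set by attaching one simplex at a time. The empty colimit has height $0$. By Proposition T.4.4.2.2, each attachment changes the colimit by a pushout, in which $Z_1$ is the previous colimit and $Z_2$ is the value of the diagram at the last vertex of the new simplex. So each attachment adds at most $\ell$ to the height.
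\end{proof}

\subsection{The lower bound}\label{subsec lower}

\begin{thm}\label{thm optimal}
Let $\cJ$ be finite, and let $w$ be a word in $\sJ$ and $\sS$ which does not contain $\sJ\sS\sJ\sS$ as a (not necessarily consecutive) subsequence. Then there is a finite poset $\cD$ such that no object of $w(\cD)$ receives a map from $\pt$. In particular, $w$ is not a colimit formula, even up to retracts.
\end{thm}

\begin{proof}
The hypothesis means that $w = \sS^a \sJ^k \sS^b \sJ^m$ for some $a,k,b,m \geq 0$. Choose $n \geq 1$ as in Lemma \ref{lem height}, and put $N = n^m$ and $r = n^k$. Let $I$ be the poset with a least element $0$ and pairwise incomparable elements $1,\ldots,N+1$ above it. We take $\cD = I^r$.

We first define the cohomology classes. Let $T$ be the presheaf of sets on $I$ given by
\[ T(0) = \Big\{ t \in \QQ^{N+1} : \sum_j t_j = 1 \Big\} , \qquad T(j) = \{ t \in T(0) : t_j = 0 \} , \]
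with the inclusions as restriction maps. It is a torsor under the presheaf of vector spaces $V$ defined by the corresponding homogeneous equations. It has no global section, so its class $x \in H^1(\pt;V)$ is nonzero. Let $x_i$ be the pullback of $x$ along the $i$th projection $\cD \to I$. By the K\"unneth formula for finite posets,
\[ x_1 \cdots x_r \neq 0 . \]
We now follow the word $w$ from the inside out.

The \textit{support} of a presheaf $Z$ is the set of $d \in \cD$ with $Z(d)$ nonempty. The \textit{components} of $Z$ are the summands in its decomposition indexed by $\pi_0(\colim_{\cD^{op}} Z)$. Call $Z$ \textit{thin} if the support of each of its components is contained in a union of at most $N$ sets of the form $\cD_{\leq d}$.

The support of a colimit is the union of the supports of its terms, so all objects of $\sJ^m(\cD)$ are thin. Thin presheaves are also closed under colimits over spaces. Indeed, let $Z$ be a diagram indexed by a connected space $K$, and let $\kappa \in K$. The components of $\colim Z$ correspond to the orbits of $\pi_1(K,\kappa)$ on the components of $Z_\kappa$. All components in one orbit have the same support, and this is the support of the corresponding component of $\colim Z$. The case of a general $K$ follows by taking coproducts. Therefore all objects of $\sS^b \sJ^m(\cD)$ are thin.

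A thin presheaf has height at most $1$. To see this, fix $i$ and a component $Z'$, whose support lies in a union of at most $N$ sets $\cD_{\leq d}$. Some $j \in \{1,\ldots,N+1\}$ is not the $i$th coordinate of any of these elements $d$. As $j$ is maximal in $I$, it is not the $i$th coordinate of any element of the support of $Z'$. The $j$th standard basis vector lies in $T(j')$ for all $j' \neq j$, so it defines a map from $Z'$ to the pullback of $T$ along the $i$th projection. Thus $x_i$ vanishes on $Z'$, as required.

By Lemma \ref{lem height}, every object of $\sJ^k \sS^b \sJ^m(\cD)$ has height at most $n^k = r$. Since $x_1 \cdots x_r \neq 0$, no such object receives a map from $\pt$.

Finally, the property of receiving no map from $\pt$ is preserved by colimits over spaces. For let $Z$ be a diagram indexed by a space $K$, and suppose we are given a map $\pt \to \colim Z$. As $\cD$ has a least element, $\cD^\gpd$ is contractible. So the composite $\pt \to \colim Z \to K$ is constant at some point $\kappa \in K$. By (F2), we get a map $\pt \to Z_\kappa$. Applying this $a$ times completes the proof.
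\end{proof}

\begin{rem}
Coproducts do not increase height. So the same proof shows that if the letter $\sS$ is restricted to coproducts, then for finite $\cJ$ there is no colimit formula of any length. A bounded formula exists only because colimits over arbitrary spaces are allowed.
\end{rem}

\begin{rem}
By Theorems \ref{thm shapes} and \ref{thm optimal}, the least number of letters $\sJ$ in a colimit formula is at most two whenever such a formula exists, and is exactly two when $\cJ$ is moreover finite. For $\cJ = \Delta^{op}$, one letter suffices. We do not determine all of the infinite $\cJ$ for which this happens.
\end{rem}

\begin{thebibliography}{BDH80}

\bibitem[ACK25]{ACK} K.~Arakawa, D.~Carranza, and C.~Kapulkin, \emph{Cubical models of $\infty$-presheaves and the Bousfield--Kan formula}, arXiv:2511.12809.

\bibitem[BDH80]{BDH} G.~Baumslag, E.~Dyer, and A.~Heller, \emph{The topology of discrete groups}, J. Pure Appl. Algebra \textbf{16} (1980), 1--47.

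\bibitem[BG18]{BG} F.~Beckert and M.~Groth, \emph{Abstract cubical homotopy theory}, arXiv:1803.06022.

\bibitem[BK72]{BK} A.~K. Bousfield and D.~M. Kan, \emph{Homotopy limits, completions and localizations}, Lecture Notes in Math., vol. 304, Springer, 1972.

\bibitem[DV15]{DV} A.~Djament and C.~Vespa, \emph{Sur l'homologie des groupes d'automorphismes des groupes libres \`a coefficients polynomiaux}, Comment. Math. Helv. \textbf{90} (2015), 33--58.

\bibitem[HV04]{HV} A.~Hatcher and K.~Vogtmann, \emph{Homology stability for outer automorphism groups of free groups}, Algebr. Geom. Topol. \textbf{4} (2004), 1253--1272; erratum with N.~Wahl, ibid. \textbf{6} (2006), 573--579.

\bibitem[KT76]{KT} D.~M. Kan and W.~P. Thurston, \emph{Every connected space has the homology of a $K(\pi,1)$}, Topology \textbf{15} (1976), 253--258.

\bibitem[Lur09]{HTT} J.~Lurie, \emph{Higher topos theory}, Ann. of Math. Studies, vol. 170, Princeton University Press, 2009.

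\bibitem[Mat71]{Mather} J.~N. Mather, \emph{The vanishing of the homology of certain groups of homeomorphisms}, Topology \textbf{10} (1971), 297--298.

\bibitem[MG15]{MG} A.~Mazel-Gee, \emph{All about the Grothendieck construction}, arXiv:1510.03525.

\bibitem[Qui76]{Quillen} D.~Quillen, \emph{Characteristic classes of representations}, Algebraic $K$-theory (Evanston, 1976), Lecture Notes in Math., vol. 551, Springer, 1976, pp.~189--216.

\bibitem[Rez22]{Rezk} C.~Rezk, \emph{Free colimit completion in $\infty$-categories}, arXiv:2210.08582.

\bibitem[Sat]{Sattler} C.~Sattler, \emph{On simplicial colimits}, note available at \url{https://www.cse.chalmers.se/~sattler/docs/simplicial-colimit.pdf}.

\bibitem[Sha23]{Shah} J.~Shah, \emph{Parametrized higher category theory}, Algebr. Geom. Topol. \textbf{23} (2023), 509--644.

\bibitem[Wag72]{Wagoner} J.~B. Wagoner, \emph{Delooping classifying spaces in algebraic $K$-theory}, Topology \textbf{11} (1972), 349--370.

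\end{thebibliography}

\end{document}
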